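\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Dirac particle in NUT spacetime: resonances and the exact threshold of mode stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
We study the Dirac equation of arbitrary mass outside a Newman-Unti-Tamburino (NUT) black hole with Schwarzschild radius $r_g$, NUT charge $a$ and an arbitrary value of the constant $C$ that fixes the Misner strings. The conserved charge is indefinite in this spacetime, so it does not forbid complex energies. We prove that exponentially growing normalizable modes exist if and only if
$$|C|>C_*=\frac{\sqrt3}{2\sin\big(\frac13\arctan\frac{2|a|}{r_g}\big)},$$
whatever the particle mass. Since $C_*\ge\sqrt3$, the original NUT and the Taub-NUT spaces are mode stable for fermions, although they contain closed timelike curves. Bound states are absent for every $C$. We also prove that there are lattices of high-energy scattering resonances and find them in closed form. One lattice lies in the upper half-plane exactly when $|C|>C_*$, and its growth rates are unbounded.
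\end{quotation}

\section{Introduction}

The NUT solution \cite{NUT} describes a vacuum black hole that carries a gravitomagnetic charge in addition to its mass. Its singularities on the symmetry axis can be removed by making time periodic \cite{Misner}, or they can be kept as physical strings \cite{Bonnor}. In the second interpretation, which we adopt, the metric contains one more constant $C$. It distributes the strings between the two semi-axes \cite{Manko}. Each string is surrounded by closed timelike curves. Cl\'ement, Gal'tsov and Guenouche \cite{CGG1,CGG2} showed that no causal geodesic is closed if $|C|\le1$, whereas closed null geodesics occur for some larger $|C|$.

For waves the corresponding question is whether there are exponentially growing modes. Such modes exist in the part of the Kerr spacetime that contains closed timelike curves \cite{Dotti}. Stability has also been studied for the Taub-NUT space with periodic time \cite{Holzegel} and for NUT solutions with negative cosmological constant \cite{Kalamakis,Cano}. The scalar angular equation with general $C$ was solved in \cite{Willenborg}.

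The Dirac equation in spaces with NUT charge separates by Chandrasekhar's method \cite{Chandra,Kamran,Mukho,Cebeci}, and some of its quasinormal frequencies have been computed approximately \cite{Badawi,Lan}. Krylova and Red'kov \cite{KR} treated the case $C=-1$. They found an energy-dependent quantization rule for the angular constant and expressed the massless radial functions through confluent Heun functions. From one of the two termination conditions for the Heun series they obtained a sequence of imaginary energies, and they suggested that bound states are absent. For massive particles they solved the radial system only in a special approximate case. We know of no earlier proof of mode stability, or of instability, for the Dirac field in the presence of Misner strings.

In this paper we settle the question for all $C$ and all particle masses (Theorem \ref{main}), and we locate high-energy resonances defined by the radiation conditions (Theorem \ref{lattice}). The difficulty is that the angular constant becomes complex together with the energy, so the radial problem is not self-adjoint.

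Several of the tools are borrowed. Integral identities of the kind used in Section V appear in the theory of the Zakharov-Shabat system \cite{Klaus}. Continuity arguments for mode stability go back to \cite{Hartle}. The exclusion of bound states by their behavior at the horizon is known for the Kerr-Newman metric \cite{FKSY}. Resonance lattices of black holes without NUT charge were established by complex scaling in \cite{SZ}, and for Dirac fields in \cite{Iantchenko}.

\section{The NUT metric and its photon sphere}

We use the line element
\begin{equation}
ds^2=\frac{\Delta}{\rho^2}(dt-W\,d\phi)^2-\frac{\rho^2}{\Delta}dr^2-\rho^2(d\theta^2+\sin^2\theta\,d\phi^2),
\end{equation}
$$\rho^2=r^2+a^2,\qquad \Delta=r^2-r_gr-a^2,\qquad W=2a(\cos\theta+C),$$
where $a\ne0$, $r_g\ge0$ and $t\in\mathbb R$. The exterior is $r>r_2=\frac12\big(r_g+\sqrt{r_g^2+4a^2}\big)$. A prime will always denote the derivative with respect to the tortoise coordinate $z\in\mathbb R$, defined by $dz=\rho^2dr/\Delta$. Put
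\begin{equation}
c=2|a|,\qquad \kappa=\frac1{2r_2},\qquad w=\frac{\sqrt\Delta}{\rho^2},\qquad \ell=rw,\qquad b_0=\frac1{\max w},\qquad b=\sqrt{b_0^2+c^2}.
\end{equation}

Let $\cot\Theta=r_g/c$ with $0<\Theta\le\pi/2$, and write $r=|a|\cot\vartheta$ with $0<\vartheta<\Theta/2$. Then
$$w^2=\frac{\sin^2\vartheta\,\sin(\Theta-2\vartheta)}{a^2\sin\Theta},\qquad
\frac{dw^2}{d\vartheta}=\frac{2\sin\vartheta\,\sin(\Theta-3\vartheta)}{a^2\sin\Theta},\qquad \vartheta'=-|a|w^2 .$$
So $w$ has a single critical point, the maximum at the photon sphere $r_0=|a|\cot(\Theta/3)$. We place $z=0$ there. These formulas give
\begin{equation}
b=\frac{\sqrt3\,|a|}{\sin(\Theta/3)},\qquad C_*:=\frac bc=\frac{\sqrt3}{2\sin(\Theta/3)}\ge\sqrt3,
\label{Cstar}
\end{equation}
\begin{equation}
q(z):=1-b_0^2w^2=q_0^2z^2+O(z^3),\qquad q_0=b/b_0^2 .
\label{q}
\end{equation}

The constant $C_*$ has a geometric meaning. We have $g_{\phi\phi}=\rho^2[c^2w^2(\cos\theta+C)^2-\sin^2\theta]$. For $|C|>1$ the minimum of $(\cos\theta+C)^2/\sin^2\theta$ is $C^2-1$, attained at $\cos\theta=-1/C$. Hence $|C|>C_*$ is the condition that all the $\phi$-circles on some sphere $r=\mathrm{const}$ are timelike. At $|C|=C_*$ the function $g_{\phi\phi}$ and its gradient vanish on the circle $r=r_0$, $\cos\theta=-1/C$, which is therefore a closed null geodesic. For $r_g=0$ this is the example given in \cite{CGG1}.

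We will need the inequalities
\begin{equation}
2c^2\le b_0^2,\qquad \kappa c\le1,\qquad \kappa b_0\le\sqrt2,
\label{geo1}
\end{equation}
\begin{equation}
0<r'/r\le\kappa,\qquad 0<\ell'/\ell\le\kappa,\qquad \ell''/\ell\le\kappa^2 .
\label{geo2}
\end{equation}
The first follows from (\ref{Cstar}) and the second from $r_2\ge|a|$. For the next two choose units with $r_2=1$, so that $a^2\le1$ and $\Delta=(r-1)(r+a^2)$. The value of $w^2$ at $r=\sqrt3$ is $(\sqrt3-1)(\sqrt3+a^2)/(3+a^2)^2$. It decreases with $a^2$ and equals $1/8$ at $a^2=1$, so $b_0^2\le8$. Also $r'=\Delta/\rho^2\le(r^2-1)/(r^2+1)\le r/2$. Finally, for $\eta=\ell'/\ell$ one finds
$$\eta=\frac{r_gr(r^2-3a^2)+2a^2(3r^2-a^2)}{2r\rho^4},\qquad
\frac{d\eta}{dr}=-\frac{r_gr\rho^4+a^2(9r^2+a^2)\Delta}{r^2\rho^6}<0 .$$
Thus $\eta$ falls from $\kappa$ at the horizon to $0$ at infinity, and $\ell''/\ell=\eta^2+\eta'\le\kappa^2$.

\section{Dirac equation, normalizable modes}

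We take the tetrad and the matrices of \cite{KR}:
$$\gamma^0=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad
\gamma^{1,2,3}=\begin{pmatrix}0&-\sigma_{3,1,2}\\\sigma_{3,1,2}&0\end{pmatrix}.$$
The equation for a particle of mass $M\ge0$ is
\begin{equation}
\begin{split}
\Big[\,i\gamma^0\frac{\rho}{\sqrt\Delta}\partial_t
-i\gamma^1\Big(\frac{\sqrt\Delta}{\rho}\partial_r+\frac{r\sqrt\Delta}{2\rho^3}+\frac{\partial_r\Delta}{4\rho\sqrt\Delta}\Big)
+i\gamma^0\gamma^2\gamma^3\frac{a\sqrt\Delta}{2\rho^3}\qquad\\
-\frac{i\gamma^2}{\rho}\Big(\partial_\theta+\frac{\cot\theta}{2}\Big)
-\frac{i\gamma^3}{\rho\sin\theta}(\partial_\phi+W\partial_t)-M\Big]\Psi=0 .
\end{split}
\label{Dirac}
\end{equation}
For $C=-1$ it is derived in \cite{KR}. Other values of $C$ follow by the local change $t\to t+\mathrm{const}\cdot\phi$. For complex $\epsilon$ and $m\in\mathbb Z+\frac12$ we substitute
\begin{equation}
\Psi=\frac{e^{-i\epsilon t+im\phi}}{\Delta^{1/4}\sqrt{\sin\theta}}
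\begin{pmatrix}(r-ia)^{-1/2}X(r,\theta)\\(r+ia)^{-1/2}Y(r,\theta)\end{pmatrix}.
\label{ansatz}
\end{equation}
With $H=(m-\epsilon W)/\sin\theta$ and $\mathcal A=\sigma_1\partial_\theta+i\sigma_2H$, the two-component spinors $X,Y$ obey
\begin{equation}
\begin{split}
(\sigma_3\partial_z-i\epsilon+w\mathcal A)Y+iMw(r+ia)X&=0,\\
(\sigma_3\partial_z+i\epsilon+w\mathcal A)X-iMw(r-ia)Y&=0.
\end{split}
\label{XY}
\end{equation}

In terms of $\psi=(X,Y)$, the charge on a surface $t=\mathrm{const}$ is proportional to
$$\iint\psi^\dagger\Big(1-\frac{wW}{\sin\theta}\gamma^0\gamma^3\Big)\psi\,dz\,d\theta .$$
The integrand is indefinite wherever $g_{\phi\phi}>0$. We call a nonzero solution (\ref{ansatz}) a \emph{normalizable mode} if
\begin{equation}
\iint|\psi|^2\,\frac{dz\,d\theta}{\sin\theta}<\infty .
\label{norm}
\end{equation}
This condition makes the charge integral converge absolutely. On a regular semi-axis it selects the regular solution. On a string it selects the less singular one, as was done in \cite{KR}. A normalizable mode is \emph{growing} if $\Im\epsilon>0$, and it is a \emph{bound state} if $\Im\epsilon=0$. We do not assume that $\psi$ is a product of radial and angular functions.

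\section{Angular equations}

The angular system is
\begin{equation}
(\partial_\theta-H)F_1=\Lambda F_2,\qquad(\partial_\theta+H)F_2=-\Lambda F_1,
\label{ang}
\end{equation}
$$H=\frac\alpha2\cot\frac\theta2+\frac\beta2\tan\frac\theta2,\qquad
\alpha=m-2a\epsilon(C+1),\qquad\beta=m-2a\epsilon(C-1).$$
Define
$$(A_1,A_2)=\begin{cases}(\alpha,\alpha+1),&\Re\alpha\ge0,\\(1-\alpha,-\alpha),&\Re\alpha<0,\end{cases}\qquad
(B_1,B_2)=\begin{cases}(\beta+1,\beta),&\Re\beta\ge0,\\(-\beta,1-\beta),&\Re\beta<0.\end{cases}$$
Let $\mathcal E_i$ be the space of functions $\sin^{A_i}\frac\theta2\,\cos^{B_i}\frac\theta2\;P(\cos\theta)$, where $P$ is a polynomial. These functions are bounded. Differentiation shows that $\partial_\theta-H$ maps $\mathcal E_1$ into $\mathcal E_2$, and $\partial_\theta+H$ maps $\mathcal E_2$ into $\mathcal E_1$. Eliminating one function from (\ref{ang}) gives
$$\Big[-\partial_\theta^2+\frac{A_i(A_i-1)}{4\sin^2(\theta/2)}+\frac{B_i(B_i-1)}{4\cos^2(\theta/2)}\Big]F_i=J^2F_i,\qquad J^2=\Lambda^2+c^2\epsilon^2 .$$
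This is the trigonometric form of the Jacobi equation \cite{Szego}. Its solutions in $\mathcal E_i$ have $P=P_n^{(A_i-1/2,\,B_i-1/2)}$ and $J=n+(A_i+B_i)/2$, $n=0,1,\dots$ Since $\Re(A_i+B_i)\ge0$, the polynomial has exact degree $n$ and the values $J^2$ are distinct. So these solutions form a basis of $\mathcal E_i$. There are two cases, in which a zero real part counts as positive.

\underline{I. $\Re\alpha$ and $\Re\beta$ have the same sign $\varsigma$.} Both spaces give
\begin{equation}
J=n+\tfrac12+\varsigma(m-2aC\epsilon),\qquad n=0,1,\dots
\label{caseI}
\end{equation}
Here $\varsigma\Re(\alpha+\beta)\ge|\Re(\beta-\alpha)|=2c|\Re\epsilon|$. For $C=-1$ this is the rule found in \cite{KR}.

\underline{II. The signs are opposite.} This range does not appear in \cite{KR}. Both spaces give
\begin{equation}
J=n\pm c\epsilon,\qquad \pm\Re\epsilon\ge0,\qquad n=1,2,\dots
\label{caseII}
\end{equation}
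One of the spaces contains one further basis element. It is $F_1=\exp\int H\,d\theta$ or $F_2=\exp(-\int H\,d\theta)$, and it solves (\ref{ang}) with $\Lambda=0$ and the other component equal to zero.

Apart from this zero mode, both cases are covered by
\begin{equation}
J=\nu+k\epsilon,\qquad\nu\in\mathbb Z,\qquad k\in\{\pm cC,\pm c\},\qquad\Re J\ge\tfrac12+c|\Re\epsilon| .
\label{J}
\end{equation}
The last inequality gives $\Lambda\ne0$. Therefore $F_2=\Lambda^{-1}(\partial_\theta-H)F_1$ pairs the remaining basis elements of $\mathcal E_1$ and $\mathcal E_2$ into solutions of (\ref{ang}). If $\Re\alpha$ and $\Re\beta$ are both nonzero, all these solutions vanish at the poles like positive powers of $\sin\theta$.

\section{Radial equations}

\subsection{Reduction to two equations}

Let $\psi$ be a normalizable mode. For each angular solution found above put
$$R_1=\int_0^\pi X_1F_1\,d\theta,\quad R_2=\int_0^\pi X_2F_2\,d\theta,\quad R_3=\int_0^\pi Y_1F_1\,d\theta,\quad R_4=\int_0^\pi Y_2F_2\,d\theta,$$
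with no complex conjugation. These functions belong to $L^2(dz)$. By the Weierstrass approximation theorem they cannot all vanish for every angular solution.

We multiply the components of (\ref{XY}) by $F_1$, $F_2$ and integrate by parts in $\theta$. The poles give no contribution. Indeed, a smooth cutoff at distance $\delta$ from them produces an error whose squared $L^2(dz)$ norm is bounded by a constant times the part of (\ref{norm}) within distance $2\delta$ of the poles, and this tends to zero. For $\mathbf R_+=(R_1,R_4)^T$ and $\mathbf R_-=(R_3,R_2)^T$ the result is
\begin{equation}
\mathbf R_\pm'\pm i\epsilon\,\mathbf R_\pm=(w\mathcal K\pm iM\ell)\,\mathbf R_\mp,\qquad
\mathcal K=\begin{pmatrix}Ma&\Lambda\\\Lambda&-Ma\end{pmatrix}.
\label{four}
\end{equation}
Conversely, a solution of (\ref{four}) gives the solution $X=(R_1F_1,R_2F_2)$, $Y=(R_3F_1,R_4F_2)$ of (\ref{XY}).

The matrix $\mathcal K$ is constant, and its eigenvalues $\pm\lambda$ satisfy
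\begin{equation}
\lambda^2=\Lambda^2+M^2a^2=J^2-c^2\epsilon^2+M^2a^2 .
\label{lambda}
\end{equation}
Bring $\mathcal K$ to upper triangular form. The last pair of components $R_\pm$ that does not vanish identically then solves (\ref{four}) with $\mathcal K$ replaced by an eigenvalue, which we call $\lambda$. For $f=R_++R_-$ and $g=-i(R_+-R_-)$ we get
\begin{equation}
f'=\lambda wf+(\epsilon+M\ell)g,\qquad g'=-\lambda wg-(\epsilon-M\ell)f .
\label{fg}
\end{equation}
So every normalizable mode yields a nonzero $L^2$ solution of (\ref{fg}). In the other direction, a solution of (\ref{fg}) and an eigenvector of $\mathcal K$ give a solution of (\ref{four}).

System (\ref{fg}) is the Chandrasekhar form of the radial equations, which is known for spaces with NUT charge \cite{Kamran,Mukho,Cebeci}. The terms $\pm ia\sqrt\Delta/\rho^2$ that obstruct the reduction in \cite{KR} arise when the two factors $(r\mp ia)^{-1/2}$ in (\ref{ansatz}) are interchanged.

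\subsection{Integral identities}

Let $(f,g)$ be a nonzero $L^2$ solution of (\ref{fg}), with arbitrary complex $\epsilon=x+iy$ and $\lambda=u+iv$. Put
$$N=|f|^2+|g|^2>0,\qquad Q=2\Re(\bar fg),\qquad |Q|\le N .$$
If $y=0$, then $|N'|\le2(|\lambda|w+M\ell)N$. Both $w$ and $\ell$ are integrable at $z=-\infty$, so $N$ has a positive limit there, which is impossible. Hence \emph{system (\ref{fg}) has no nonzero $L^2$ solution for real $\epsilon$, and there are no bound states for any $C$ and $M$.}

Now let $y>0$. From (\ref{fg}) we get two identities that do not contain the mass:
\begin{equation}
(\Im\bar fg)'=-yN-vwQ,\qquad(|f|^2-|g|^2)'=2uwN+2xQ .
\label{local}
\end{equation}
Their integrals over $z$ are
\begin{equation}
y\int N=-v\int wQ,\qquad x\int Q=-u\int wN .
\label{global}
\end{equation}
In particular $v\neq0$, and $x=0$ implies $u=0$. For the rest of this section assume $x>0$ and $u\ne0$, and set
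$$s=\frac{uv}{xy},\qquad\mu=\frac{|u|}{x},\qquad\tau=\frac{|v|}{y},\qquad|s|=\mu\tau .$$
With $\tilde Q=-Q\operatorname{sgn}v$, the relations (\ref{global}) read $\int N=\tau\int w\tilde Q$ and $\int\tilde Q=\mu\operatorname{sgn}s\int wN$. Since $b_0w<1$ for $z\ne0$, the first gives $\tau>b_0$.

If $s<0$, we add the two relations:
$$b_0\int w(N+\tilde Q)\le\int(N+\tilde Q)=\tau\int w\tilde Q-\mu\int wN .$$
Thus $(b_0+\mu)\int wN\le(\tau-b_0)\int w\tilde Q\le(\tau-b_0)\int wN$.

If $s>0$, we subtract them and get $0\le\int(N-\tilde Q)\le(\tau-\mu)\int wN$. The equality $\tau=\mu$ would force $g=\pm f$. The first identity in (\ref{local}) would then make $w$ constant, which it is not. In summary,
\begin{equation}
\tau>b_0;\qquad\quad\tau\ge2b_0+\mu\quad\text{if }s<0;\qquad\quad\tau>\mu\quad\text{if }s>0 .
\label{tau}
\end{equation}

\subsection{Effective potential}

Put $E=\epsilon+M\ell$, $\zeta=M\ell'/E$ and $Z=f/\sqrt E$. Eliminating $g$ from (\ref{fg}) gives
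\begin{equation}
Z''=VZ,\qquad V=-\epsilon^2+\lambda^2w^2+M^2\ell^2+\lambda(w'-w\zeta)+\frac34\zeta^2-\frac{M\ell''}{2E}.
\label{V}
\end{equation}
All coefficients are bounded, so $Z,Z',Z''\in L^2$ and $\int\Im V\,|Z|^2dz=0$. Here $Z\not\equiv0$, because $f\equiv0$ implies $g\equiv0$. We have
$$-\Im V=2xy-2uvw^2-vw\Big(\frac{w'}w-\Re\zeta\Big)+uw\Im\zeta-\frac32\Re\zeta\Im\zeta-\frac{yM\ell''}{2|E|^2}.$$
The mass is removed by the bound $M\ell/|E|^2\le M\ell/(x+M\ell)^2\le1/(4x)$. Together with (\ref{geo2}) it gives
$$0\le\Re\zeta\le\frac{\ell'}\ell,\qquad 0\le-\Im\zeta\le\frac{\kappa y}{4x},\qquad\frac{M\ell''}{|E|^2}\le\frac{\kappa^2}{4x}.$$
Since $w'/w=\ell'/\ell-r'/r$, we also have $|w'/w-\Re\zeta|\le\kappa$. Therefore
\begin{equation}
-\frac{\Im V}{xy}\ge G(z):=2-2sw^2-\frac{\kappa|s|w}{|u|}-\frac{\kappa\mu w}{4x}-\frac{\kappa^2}{8x^2}.
\label{G}
\end{equation}
So \emph{if a nonzero $L^2$ solution exists, $G$ cannot be positive for all $z$.}

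\section{Black hole with $|C|\le C_*$}

Let $|C|\le C_*$, so that $|k|\le b$ in (\ref{J}). Suppose that there is a growing mode, and take the corresponding $L^2$ solution of (\ref{fg}). It cannot come from the angular zero mode, since then $\lambda=\pm Ma$ would be real. So (\ref{J}) and (\ref{lambda}) hold. The change $(f,g,\epsilon,\lambda,k)\to(g,f,-\epsilon,-\lambda,-k)$ preserves (\ref{J}), (\ref{lambda}) and (\ref{fg}), and we may assume $x\ge0$.

Put $p=\Re J=\nu+kx$. For complex numbers $J_\pm$ one has $|J_+J_-|+\Re(J_+J_-)\ge2\Re J_+\Re J_-$, and the left side does not decrease when a positive number is added to $J_+J_-$. Taking $J_\pm=J\pm c\epsilon$ and using $2u^2=|\lambda^2|+\Re\lambda^2$, we obtain
\begin{equation}
u^2\ge p^2-c^2x^2\ge\tfrac14+cx .
\label{u}
\end{equation}
Thus $u\ne0$, and hence $x>0$ and $s\ne0$. The imaginary and real parts of (\ref{lambda}) give
\begin{equation}
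s=\frac{pk}{x}-c^2,\qquad u^2-v^2\ge p^2-k^2y^2-c^2(x^2-y^2).
\label{parts}
\end{equation}

\subsection{The case $s<0$}

From (\ref{tau}), (\ref{u}) and (\ref{parts}),
$$\mu^2+2b_0\mu\le|s|\le c^2+b\sqrt{\mu^2+c^2}.$$
By (\ref{geo1}) we have $\sqrt2\,b\le\sqrt3\,b_0$, so this is impossible for $\mu\ge c$. Thus $\mu<c$, and (\ref{u}) gives $cx<u^2<c^2x^2$. It follows that
$$cx>1,\qquad|u|>1,\qquad\frac\kappa x<\kappa c\le1,\qquad\mu w<1,\qquad\kappa^2|s|\le\kappa^2(c^2+\sqrt3\,b_0c)\le1+\sqrt6<4 .$$
Using $\kappa|s|w\le2|s|w^2+\kappa^2|s|/8$ in (\ref{G}), we get $G>2-\frac12-\frac14-\frac18>0$ for all $z$. So this case does not occur.

\subsection{The case $s>0$}

Now $k>0$ by (\ref{parts}). From (\ref{tau}) we have $\mu^2<s<\tau^2$, hence $u^2-v^2<s(x^2-y^2)$. Comparison with (\ref{parts}) gives
$$(p-kx)\Big(p+\frac{ky^2}{x}\Big)<0 .$$
So the integer $\nu=p-kx$ is negative. The inequality $p\ge\frac12+cx$ then requires
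\begin{equation}
\nu\le-1,\qquad c<k\le b,\qquad x\ge x_\nu:=\frac{1/2-\nu}{k-c}.
\label{rest}
\end{equation}
For $|C|\le1$ we have $k\le c$, and the proof is already complete. For $1<|C|\le C_*$ we exclude (\ref{rest}) by a continuity argument, in which $\nu\le-1$ is a \emph{real} parameter.

For $y>0$ the matrix of (\ref{fg}) has limits at $z=-\infty$ and $z=+\infty$. Their eigenvalues, $\pm i\epsilon$ and $\pm i\sqrt{\epsilon^2-M^2}$, are not purely imaginary. So at each end there is, up to a factor, exactly one square-integrable solution, and it decays exponentially \cite{Coppel}. It is obtained by a uniformly convergent iteration, and therefore it can locally be chosen holomorphic in $(\epsilon,\lambda)$.

The first inequality in (\ref{u}) shows that $u\neq0$ on a neighborhood of the region $x\ge x_\nu$, $y>0$. Fixing the sign of $u$ makes $\lambda$ holomorphic in $\epsilon$ there. The energies of the $L^2$ solutions are then the zeros of the Wronskian of the two decaying solutions, which is holomorphic in $\epsilon$ and continuous in $(\nu,k)$. Let $\mathcal S$ be the set of all pairs $(\nu,\epsilon)$ with $\nu\le-1$, $x\ge x_\nu$, $y>0$ at which it vanishes.

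On $\mathcal S$ we have $cx<p<kx$, so $0<s<k^2-c^2\le b_0^2$. Moreover $\mu=s/\tau<s/b_0$. With $\hat s=s/b_0^2$, the bounds $w\le1/b_0$ and $\kappa b_0\le\sqrt2$ turn (\ref{G}) into
\begin{equation}
G\ge G_0:=2-2\hat s-\frac{\sqrt2\,\hat s}{|u|}-\frac{\kappa\hat s}{4x}-\frac{\kappa^2}{8x^2}.
\label{G0}
\end{equation}
Hence $G_0\le0$ on $\mathcal S$.

\emph{Step 1: $\mathcal S$ does not meet the line $x=x_\nu$.} On this line $p=\frac12+cx$ and $x\ge3/(2(k-c))\ge3/(2(b-c))$. So
$$s=c(k-c)+\frac k{2x}\le(k-c)\Big(c+\frac k3\Big)\le(b-c)\Big(c+\frac b3\Big).$$
In terms of $h=(b-c)/(b+c)\in(0,1)$, these bounds together with (\ref{geo1}) and (\ref{u}) give
$$\hat s\le\frac{2-h}3,\qquad\frac\kappa x\le\frac{2\sqrt{2h}}3,\qquad\frac1{|u|}\le2\sqrt{\frac h{3-2h}}\le\frac{1+5h}3 .$$
The last inequality holds because $(1+5h)^2(3-2h)-36h=(1-h)(3-5h+50h^2)\ge0$. Since $(2-h)\sqrt h\le\sqrt2$, the last two terms of (\ref{G0}) are at most $1/9$ and $h/9$ in absolute value. Therefore
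$$9G_0\ge5+5h-\sqrt2\,(2-h)(1+5h)=5\sqrt2\,h^2-(9\sqrt2-5)h+5-2\sqrt2 .$$
The discriminant is $267-190\sqrt2$, which is negative because $267^2=71289<72200$. Thus $G_0>0$ on the line.

In particular, the Wronskian does not vanish identically. If it had a zero with $x>x_\nu$ for $k=b$, then by Hurwitz's theorem it would have one for slightly smaller $k$. So it suffices to treat $c<k<b$.

\emph{Step 2: $\mathcal S$ is compact.} We have $\hat s\le(k^2-c^2)/b_0^2<1$ and $u^2\ge cx$, so $G_0>0$ for large $x$. Hence $x$ is bounded on $\mathcal S$, and so is $\nu$, because $x\ge x_\nu$. Next, (\ref{tau}) and (\ref{parts}) give
$$b_0^2y^2<v^2\le u^2+(k^2-c^2)y^2 .$$
Thus $(b^2-k^2)y^2<u^2<b_0^2x^2$, and $y$ is bounded.

It remains to keep $y$ away from zero. On $\mathcal S$ the quantity $\tau=sx/|u|\le2b_0^2x$ is bounded by a constant $\tau_0$. Normalize the solutions by $\int N=1$. Then $1\le\tau_0\int wN$ by (\ref{global}). So on the fixed compact interval $I=\{z:w\ge1/(2\tau_0)\}$ we have $\int_IwN\ge1/(2\tau_0)$. If $y\to0$ along a sequence in $\mathcal S$, a subsequence of these solutions converges locally uniformly to a nonzero solution of (\ref{fg}) with real $\epsilon$. By Fatou's lemma it lies in $L^2$. This was excluded in Section V.

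\emph{Step 3: $\mathcal S$ is empty.} By Steps 1 and 2 and Rouch\'e's theorem, the number of zeros in $x\ge x_\nu$, $y>0$, counted with multiplicity, is finite and locally constant in $\nu\in(-\infty,-1]$. It is zero for large negative $\nu$, because $\mathcal S$ is bounded. So it is zero for all $\nu\le-1$.

Both signs of $s$ are excluded. Hence \emph{there is no growing mode for $|C|\le C_*$.}

\section{Scattering resonances; black hole with $|C|>C_*$}

For large $\Re\epsilon$ the two solutions of (\ref{fg}) that decay when $y>0$ continue analytically across the real axis. The continuations are the wave going into the horizon, with exponent $e^{-i\epsilon z}$, and the wave going out to infinity, with exponent $e^{i\sqrt{\epsilon^2-M^2}\,z}$. A \emph{resonance} is an energy at which these two waves are proportional. For bounded $y$, large $x$ and a fixed small $\delta>0$, they are the solutions that decay at the two ends of the line $z\in e^{i\delta}\mathbb R$. A resonance with $y>0$ gives a growing mode, provided that $\Re\alpha$ and $\Re\beta$ are nonzero.

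Fix $M$, the sign of $\Re\lambda$, and $k\in\{cC,-cC,c\}$ with $k\ne b$. Let the integer $\nu$ vary so that
$$x_0=\frac{\nu}{b-k}\to+\infty ,$$
and put $\epsilon=x_0+\omega$, with $\omega$ in a fixed disc. For large $x_0$ the value $J=\nu+k\epsilon=bx_0+k\omega$ occurs in the angular spectrum throughout this disc. For $k=-2aC\varsigma$, take $n=0$ and $\varsigma m=\nu-\frac12$ in (\ref{caseI}). Then $\varsigma\Re\alpha$ and $\varsigma\Re\beta$ equal $(b\pm c)x_0+O(1)$ and are positive. For $k=c$, take $n=\nu$ in (\ref{caseII}) and a half-integer $m$ nearest to $2aCx_0$. Then $\Re\alpha=-2ax_0+O(1)$ and $\Re\beta=2ax_0+O(1)$ have opposite signs.

We first choose $\delta$. The functions $w$ and $\ell$ extend holomorphically, with bounded derivatives, to a narrow double sector around the real axis. On compact intervals this follows from analyticity. Near $z=-\infty$ they are holomorphic functions of $e^{\kappa z}$, and near $z=+\infty$ one inverts $z=r+r_g\ln r+O(1)$.

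By (\ref{q}) and the uniqueness of the critical point of $w$, the function $zq'/q$ is regular and positive on the real axis. It tends to zero at both ends of the sector. After narrowing the sector, it is therefore bounded and $\Re(zq'/q)\ge-1$. The derivative of $\arg[e^{2i\delta}q(\pm e^{i\delta}|z|)]$ with respect to $\delta$ is $2+\Re(zq'/q)$. So we can fix $\delta\in(0,\pi/4)$ such that this argument lies in $[\delta,\pi/2]$ for all $z\ne0$. Then
\begin{equation}
\Im\big[e^{2i\delta}q(z)\big]\ge\mathrm{const}\cdot\min(|z|^2,1),\qquad z\in e^{i\delta}\mathbb R,
\label{sector}
\end{equation}
with a positive constant.

On this line $\zeta=O(1/x_0)$. So (\ref{lambda}) and (\ref{V}) give, uniformly in $z$ and $\omega$,
$$V=-\epsilon^2q+(\lambda^2-b_0^2\epsilon^2)w^2+\lambda w'+O(1),\qquad
\lambda^2-b_0^2\epsilon^2=2b(k-b)\omega x_0+O(1).$$
In the variable $\xi\in\mathbb R$ defined by $z=e^{i\delta}\xi/\sqrt{x_0}$, the equation becomes
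$$Z_{\xi\xi}=UZ,\qquad U=e^{2i\delta}V/x_0=-e^{2i\delta}x_0q+O(1).$$
By (\ref{sector}) there is a $T$, independent of large $x_0$ and of $\omega$, such that $\Im U\le-1$ for $|\xi|\ge T$. Since $w'(0)=0$, we also have, locally uniformly,
\begin{equation}
U\to U_0=e^{2i\delta}\big[2q_0(k-b)\omega-q_0^2e^{2i\delta}\xi^2\big].
\end{equation}

With $\chi=\sqrt{q_0}\,e^{i(\delta-\pi/4)}\xi$ the limiting equation is Weber's equation, $Z_{\chi\chi}=[\chi^2+2i(k-b)\omega]Z$. As $|\delta-\pi/4|<\pi/4$, its solutions that are square-integrable at $\xi=\pm\infty$ are the multiples of the parabolic cylinder functions $D_{-1/2-i(k-b)\omega}(\pm\sqrt2\,\chi)$. Their Wronskian is a nonzero constant times
\begin{equation}
1\big/\,\Gamma\big(\tfrac12+i(k-b)\omega\big).
\label{Gamma}
\end{equation}

To pass to the limit, let $Z$ be the exact solution that decays at $\xi=+\infty$. Integrating $(\Im\bar ZZ_\xi)_\xi=\Im U\,|Z|^2$ gives
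\begin{equation}
\int_T^\infty|Z|^2d\xi\le|Z(T)|\,|Z_\xi(T)| .
\label{Weyl}
\end{equation}
Normalize $Z$ by $|Z(T)|^2+|Z_\xi(T)|^2=1$. Any sequence with $x_0\to\infty$ has a subsequence along which $\omega$ converges and $Z$ converges locally in $C^1$. The limit is a nonzero solution of the limiting equation that obeys (\ref{Weyl}). So it is a multiple of the decaying parabolic cylinder function, and it does not vanish at $T$. It follows that $Z/Z(T)$, which is holomorphic in $\omega$, converges uniformly in $\omega$. The same holds at the other end, with $-T$ in place of $T$.

The Wronskian of the two normalized solutions therefore converges uniformly to (\ref{Gamma}) times a function without zeros. The zeros of (\ref{Gamma}) are simple and lie at $\omega=-i(j+\frac12)/(b-k)$, $j=0,1,\dots$ Hurwitz's theorem now gives the following result.

\begin{theorem}\label{lattice}
Let $M\ge0$, $k\in\{cC,-cC,c\}$, $k\ne b$, and $j=0,1,2,\dots$ For either sign of $\Re\lambda$, and for every integer $\nu$ with $\nu/(b-k)$ sufficiently large, equation (\ref{Dirac}) has a resonance
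\begin{equation}
\epsilon_{\nu j}=\frac{\nu-i\,(j+\frac12)}{b-k}+o(1),\qquad\frac{\nu}{b-k}\to+\infty .
\label{res}
\end{equation}
\end{theorem}

If $|C|>C_*$, we may take $k=c|C|>b$ and $\nu\to-\infty$. The resonances (\ref{res}) then lie in the upper half-plane and are growing modes. Together with Sections V and VI, this proves the main result.

\begin{theorem}\label{main}
Let $a\ne0$, $r_g\ge0$, $M\ge0$, and let $C_*$ be given by (\ref{Cstar}). Equation (\ref{Dirac}) has no bound states. It has a growing normalizable mode if and only if $|C|>C_*$. In that case, for every $j=0,1,2,\dots$ there is a sequence of growing modes with
$$\Re\epsilon\to+\infty,\qquad\Im\epsilon\to\frac{j+\frac12}{2|a|\,(|C|-C_*)} .$$
\end{theorem}

\section{Discussion}

The condition $|C|\le1$ of \cite{CGG1}, which excludes closed causal geodesics, is sufficient for mode stability but not necessary. The exact bound $C_*$ equals $\sqrt3$ for $r_g=0$ and behaves as $3\sqrt3\,r_g/(4|a|)$ for small NUT charge. Closed timelike curves are present for every $C$, so their presence alone does not produce growing modes of the kind found in \cite{Dotti}. The instability begins exactly when the region of timelike $\phi$-circles contains a whole sphere around the horizon. Beyond that point the growth rates are unbounded, so no estimate of the form $\mathrm{const}\cdot e^{Kt}$ with a single $K$ can hold for all normalizable modes.

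For the original NUT space, $C=-1$, formula (\ref{res}) gives two lattices, with denominators $b+2|a|$ and $b-2|a|$. For the Taub-NUT space, $C=0$, the denominators are $b$ and $b-2|a|$. The two spaces have the same radial system, but their resonances differ in both frequency and damping. The difference comes entirely from the dependence of $J$ on the energy. As $a\to0$ we have $b\to3\sqrt3\,r_g/2$, and all the lattices merge into the Schwarzschild lattice \cite{SZ}.

The resonances (\ref{res}) have large real parts and depend on the angular quantum numbers. So the imaginary sequence $-i(3+2n)/(4r_2)$ of \cite{KR} does not describe the resonance spectrum. We make no claim about which points of the negative imaginary axis are resonances.

Theorem \ref{main} concerns modes of a test field under the condition (\ref{norm}). It does not cover more singular boundary conditions on the strings, and it does not assert decay of general solutions.

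\section{Conclusion}

The angular Dirac equations in the NUT spacetime have been solved for all complex energies and all positions of the Misner strings. On this basis it has been proved, for every particle mass, that bound states are absent and that growing modes exist exactly when $|C|>C_*$. High-energy scattering resonances have been found in closed form for massive and massless particles. The corresponding problems for rotating NUT black holes and for charged particles are not treated here.

\end{document}
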